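\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\sf E}}
\def\eps{\varepsilon}
\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}
\def\bz{{\mathbf z}}
\def\bw{{\mathbf w}}

\title{Graphs with Prescribed Degrees and the Uniqueness of Graph Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borgs, Chayes and Lov\'asz proved that a bounded symmetric function of two variables is determined, up to measure preserving transformations, by the homomorphism densities of all simple graphs. We use only the graphs whose degrees lie in a given set $S$. These determine every such function if and only if the even and the odd elements of $S$ both have divergent reciprocal sums and $S$ contains a number congruent to $2$ modulo $4$. For graph limits, which are nonnegative, the criterion is $\sum_{s\in S}1/s=\infty$.

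For every $S$ we also find, up to an absolute constant factor, the largest cut distance between two functions bounded by $1$ that these graphs do not distinguish. In particular, graphs of maximum degree $k$ determine a graph limit to within $O(1/\sqrt k)$, and this is best possible.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $W$ be a bounded symmetric measurable function of two variables on a probability space $(\Omega,\pi)$. The density of a simple graph $F$ in $W$ is
\[
t(F,W)=\int_{\Omega^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)\prod_{i\in V(F)}d\pi(x_i).
\]
Borgs, Chayes and Lov\'asz \cite{BCL} showed that these ``moments'' determine $W$ up to measure preserving transformations. Hence the limit object that Lov\'asz and Szegedy \cite{LSz} attach to a convergent graph sequence is unique.

For functions of one variable with values in $[0,1]$, much more than uniqueness is known. By M\"untz's theorem, the moments whose orders lie in a set $S$ suffice exactly when $\sum_{s\in S}1/s=\infty$. When they do not suffice, the M\"untz--Jackson theorem of Newman \cite{New} measures what is lost. For example, the first $k$ moments determine the distribution to within $\Theta(1/k)$ in the transportation distance (see \cite{KV}). The goal of this paper is to prove the corresponding theorems in two variables. If $W(x,y)=f(x)f(y)$, then a node of degree $s$ contributes the factor $\int f^s$ to $t(F,W)$. So the analogue of prescribing the orders of the moments is prescribing the degrees of $F$.

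The uniqueness theorem has been extended to Banach space valued and to certain unbounded functions \cite{KK}; see also \cite{Jan}. Its standard quantitative form, the Inverse Counting Lemma \cite{BCLSV}, gives cut distance $O(1/\sqrt{\log k})$ from the densities of graphs on $k$ nodes. Restricted test graphs have mostly been studied for finite graphs. Dvo\v r\'ak \cite{Dvo} and Neuen and Seppelt \cite{NS} found sparse classes that determine every finite graph. Closest to our subject, Roberson \cite{Rob} proved that graphs of bounded degree do not, and Cai and Young \cite{CY} characterized the resulting equivalence by the intersection of orbit closures. These results do not say how far apart two equivalent graphs can be, nor which unbounded sets of degrees suffice.

We answer both questions for two-variable functions. The answers have two features that are absent in one variable: an obstruction modulo $4$, and the rate $1/\sqrt k$ in place of $1/k$.

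\section{Results}

\subsection{Graphons and degree sets}

As in \cite{BCL}, a \emph{graphon} is a bounded symmetric measurable function $\Omega\times\Omega\to\R$, where $(\Omega,\pi)$ is a probability space. By \cite[Corollary 3.3]{BCL} we may assume that $\Omega$ is a standard Borel space. Two graphons are \emph{weakly isomorphic} if they are almost everywhere pull-backs of a third one under measure preserving maps. Theorem 2.1(ii) of \cite{BCL} says that this happens if and only if all simple graphs have the same density in them.

For graphons $U$ on $\Omega$ and $W$ on $\Omega'$, the \emph{cut distance} is
\[
\delta_\square(U,W)=\inf_\gamma\ \sup_{|f|,|h|\le1}\iint\bigl(U(x,x')-W(y,y')\bigr)f(x,y)h(x',y')\,d\gamma(x,y)\,d\gamma(x',y'),
\]
where $\gamma$ ranges over the couplings of $\Omega$ and $\Omega'$. This is within a factor of $4$ of the version defined by sets. It vanishes exactly for weakly isomorphic graphons \cite{BCLSV,Jan}.

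Let $S\subseteq\N=\{1,2,\dots\}$, and let $S_0$ and $S_1$ be the sets of its even and its odd elements. We write $U\equiv_SW$ if $t(F,U)=t(F,W)$ for every simple graph $F$ all of whose degrees belong to $S$. We say that $S$ \emph{determines} a class of graphons if any two members of the class with $U\equiv_SW$ are weakly isomorphic. Put
\[
\rho(S)=\sup\{\delta_\square(U,W):\ |U|,|W|\le1,\ U\equiv_SW\}
\]
and, with the convention $e^{-\infty}=0$,
\[
\omega(S)=\max_{p\in\{0,1\}}\ \sup_{j\in\N}\ \frac1{\sqrt j}\exp\Bigl(-2\sum_{s\in S_p,\ s>j}\frac1s\Bigr).
\]
The letters $c$ and $C$ denote positive absolute constants, which may change from line to line, and $\asymp$ means equality up to such factors. We omit the measure from an integral when it is the underlying one.

\subsection{Main results}

\begin{theorem}\label{thm:unique}
{\rm(i)} The set $S$ determines all graphons if and only if
\[
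\sum_{s\in S_0}\frac1s=\sum_{s\in S_1}\frac1s=\infty
\]
and $S$ contains a number congruent to $2$ modulo $4$.

{\rm(ii)} The set $S$ determines the nonnegative graphons if and only if $\sum_{s\in S}1/s=\infty$.
\end{theorem}

The case $S=\N$ is the theorem of \cite{BCL}, which we use in the proof. Part (i) is a special case of the following quantitative statement.

\begin{theorem}\label{thm:rate}
If $S$ contains a number congruent to $2$ modulo $4$, then
\[
c\,\omega(S)\le\rho(S)\le C\,\omega(S).
\]
For every other $S$ we have $1\le\rho(S)\le2$.
\end{theorem}

\begin{corollary}\label{cor:degree}
Let $k\ge2$. If two graphons with values in $[0,1]$ have the same densities of all simple graphs of maximum degree at most $k$, then their cut distance is at most $C/\sqrt k$. There are two such graphons at cut distance at least $c/\sqrt k$.
\end{corollary}

The upper bound in Theorem \ref{thm:rate} is proved in three steps. In Section \ref{sec:link} we turn the rows of $U$ and $W$ into two random vectors in one Hilbert space, with the same moments of every order in $S$. In Section \ref{sec:approx} we approximate Lipschitz functions by sums of homogeneous polynomials with degrees in $S$, with an error that does not depend on the dimension. In Section \ref{sec:coupling} duality yields a coupling. The lower bound is proved in Section \ref{sec:lower}, and Theorem \ref{thm:unique}(ii) in Section \ref{sec:nonneg}.

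Our hypotheses involve exact equality for graphs with arbitrarily many nodes. Corollary \ref{cor:degree} shows that the bound in the Inverse Counting Lemma cannot be $o(1/\sqrt k)$, but we prove no upper bound in terms of the number of nodes. We also leave open the exact rate for nonnegative graphons and a general set $S$.

\subsection{Examples}

\begin{example}\label{ex:four}
Let $\Omega=\{-1,1\}$ with the uniform measure, $U(x,y)=xy$ and $W=-U$. If $F$ has a node of odd degree, then $t(F,U)=t(F,W)=0$. If all degrees of $F$ are divisible by $4$, then $F$ has an even number of edges, so again $t(F,U)=t(F,W)$. Thus $U\equiv_SW$ whenever $S$ has no element congruent to $2$ modulo $4$. The test functions $f(x,y)=h(x,y)=x$ show that $\delta_\square(U,W)\ge1$.
\end{example}

\begin{example}
The graphs in which every degree is a prime determine the nonnegative graphons, but not all graphons. If we also allow the doubles of primes as degrees, then all graphons are determined.
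\end{example}

\begin{example}\label{ex:interval}
For $1\le l\le k$, Theorem \ref{thm:rate} gives
\[
\rho(\{l,\dots,k\})\asymp \frac lk+\frac1{\sqrt k}.
\]
So the degrees below $\sqrt k$ can be dropped from Corollary \ref{cor:degree} at the cost of a constant factor. If $S$ consists of the multiples of $3$ up to $k$, then $\rho(S)\asymp k^{-1/3}$.
\end{example}

\section{Linking Two Graphons}\label{sec:link}

Throughout this section, $U$ and $W$ are graphons on $\Omega$ and $\Omega'$ with $|U|,|W|\le1$ and $U\equiv_SW$. We assume that $S$ contains $g=2q$, where $q$ is odd. Let $\mathcal H=L^2(\Omega)\oplus L^2(\Omega')$; its elements are functions on the disjoint union of $\Omega$ and $\Omega'$.

\begin{theorem}\label{thm:link}
There is a measurable function $X:\Omega\times\Omega'\to\R$ such that the vectors
\[
a(x)=\bigl(U(x,\cdot),X(x,\cdot)\bigr),\qquad b(y)=\bigl(X(\cdot,y),W(y,\cdot)\bigr)
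\]
have norm at most $\sqrt2$ in $\mathcal H$ almost everywhere, and
\[
\int_\Omega a(x)^{\otimes s}\,dx=\int_{\Omega'}b(y)^{\otimes s}\,dy\qquad(s\in S).
\]
\end{theorem}

Since $2$ need not belong to $S$, we cannot subdivide edges as in \cite[Section 5.2]{BCL}. We work instead with bundles of $q$ edges, two of which can meet at a node of degree $g$. At the end we take $q$-th roots, which is possible because $q$ is odd.

\subsection{An orthogonal map}

For $\bx\in\Omega^q$ let $\phi_\bx(z)=\prod_{i=1}^qU(x_i,z)$. Define
\[
\Theta(\bx,\bz)=\prod_{i,l=1}^qU(x_i,z_l),\qquad
\Theta_s=\int\phi_\bx^{\otimes s}\,d\bx\in L^2(\Omega^s)\quad(s\in S).
\]
These are densities of partially labeled graphs, the labeled nodes being those over which we do not integrate. For $\Theta$ the graph is $K_{q,q}$ with all nodes labeled. For $\Theta_s$ it is $K_{s,q}$ with the class of size $s$ labeled. Every labeled node has degree $q$, and every unlabeled node has its degree in $S$.

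Let $A$ be the positive semidefinite Hilbert--Schmidt operator with kernel
\[
A(z,z')=\int_{\Omega^{g-1}}\Theta_g(z,\bw)\Theta_g(z',\bw)\,d\bw .
\]
Its graph consists of two copies of $K_{g,q}$ glued along $g-1$ nodes. It has two labeled nodes, which have degree $q$ and are nonadjacent, and all its other nodes have degree $g$. Let $V=(\ker A)^\perp$. The same objects for $W$ are denoted by primes.

If $Af=0$, then $\int\langle f,\phi_\bx\rangle\phi_\bx^{\otimes(g-1)}d\bx=0$, and so $\int\langle f,\phi_\bx\rangle^gd\bx=0$. Since $g$ is even and $\ker A$ is separable, it follows that $\phi_\bx\in V$ for almost all $\bx$. Hence $\Theta_s\in V^{\otimes s}$. We also have $\Theta\in V^{\otimes 2q}$, because $\Theta(\bx,\bz)=\prod_l\phi_\bx(z_l)=\prod_i\phi_\bz(x_i)$.

The next lemma is a Hilbert space version of results of Schrijver \cite{Sch} and Young \cite{You} on tensors in finite dimension.

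\begin{lemma}\label{lem:orth}
There is a surjective linear isometry $O:V\to V'$ such that $O^{\otimes2q}\Theta=\Theta'$ and $O^{\otimes s}\Theta_s=\Theta'_s$ for all $s\in S$.
\end{lemma}

\begin{proof}
For $m\ge2$, the trace of $A^m$ is the density of a ring of $m$ copies of the graph of $A$. This is a simple $g$-regular graph. Hence $A$ and $A'$ have the same positive eigenvalues with the same multiplicities. Identify the corresponding eigenspaces $V_\lambda$ and $V'_\lambda$ isometrically, and let $P_\lambda$ and $P'_\lambda$ be the kernels of the projections onto them.

We look for $O$ in the product of the orthogonal groups of the spaces $V_\lambda$. This group is compact. So it suffices to treat finitely many of the tensors, projected in each variable onto the sum of finitely many eigenspaces.

The orbits of a compact group in a finite dimensional real representation are separated by invariant polynomials. By the first fundamental theorem for the orthogonal group \cite{Weyl}, the invariant polynomials in our case are spanned by complete contractions. To form such a contraction, take a tensor product of copies of the tensors, pair up its variables, multiply by one kernel $P_\lambda(z,z')$ for each pair $z,z'$, and integrate. We must show that every contraction has the same value for $U$ and $W$.

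Suppose first that each pair carries a kernel $A^m$ with $m\ge1$ in place of $P_\lambda$. Then the value is the density of a graph in which every formerly labeled node has degree $2q$, so all degrees lie in $S$. The graph is simple, because distinct copies of the tensors are disjoint and the inserted chains contain no edge between old nodes. Thus the values for $U$ and $W$ agree.

Now choose polynomials $f_n$ that converge uniformly on the common spectrum, including $0$, to $\lambda^{-1}$ times the indicator of $\{\lambda\}$. Then $Af_n(A)\to P_\lambda$ and $A'f_n(A')\to P'_\lambda$ in the Hilbert--Schmidt norm. A contraction is multilinear in the inserted kernels and continuous in this norm, so the lemma follows.
\end{proof}

\subsection{Taking roots}

\begin{proof}[Proof of Theorem \ref{thm:link}]
Extend $O$ by zero on $\ker A$. Applying $O$ to the last $q$ variables of $\Theta$ gives the same result as applying $O^*$ to the first $q$ variables of $\Theta'$. Writing $L(x,\by)=(O^*\phi'_\by)(x)$, we get
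\begin{equation}\label{eq:mixed}
\prod_{l=1}^q(O\phi_\bx)(y_l)=\prod_{i=1}^qL(x_i,\by)
\end{equation}
for almost all $(\bx,\by)\in\Omega^q\times\Omega'^q$. Here and below we choose jointly measurable versions. Define $X$ by
\[
X(x,\cdot)^q=O\bigl(U(x,\cdot)^q\bigr),
\]
where the powers are pointwise. Then $\int X(x,y)^g\,dy\le1$, and so $\|X(x,\cdot)\|_2\le1$.

We want to put $x_1=\dots=x_q$ in \eqref{eq:mixed}. The map $x\mapsto(U(x,\cdot),L(x,\cdot))$ takes values in the separable space $L^2(\Omega)\times L^2(\Omega'^q)$. So for almost all $x$, every neighborhood of the image of $x$ has a preimage of positive measure. For such an $x$ we can choose tuples $\bx^n$ for which \eqref{eq:mixed} holds for almost all $\by$, and the image of each coordinate of $\bx^n$ tends to the image of $x$. Since $|U|\le1$, we have $\phi_{\bx^n}\to U(x,\cdot)^q$ in $L^2$. Passing to the limit in measure gives $\prod_lX(x,y_l)^q=L(x,\by)^q$. As $q$ is odd,
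\begin{equation}\label{eq:root1}
(O^*\phi'_\by)(x)=\prod_{l=1}^qX(x,y_l)\quad\text{almost everywhere}.
\end{equation}
Interchanging $U$ and $W$, we obtain a function $\widetilde X$ with $\|\widetilde X(\cdot,y)\|_2\le1$ and
\begin{equation}\label{eq:root2}
(O\phi_\bx)(y)=\prod_{i=1}^q\widetilde X(x_i,y)\quad\text{almost everywhere}.
\end{equation}

Substituting into \eqref{eq:mixed}, we see that $\prod_{i,l}\widetilde X(x_i,y_l)=\prod_{i,l}X(x_i,y_l)$. For real functions and odd $q$, the identity $f^{\otimes q}=h^{\otimes q}$ implies that $f=h$ almost everywhere. Using this first in the variables $x_i$ and then in the variables $y_l$, we get $\widetilde X=X$. This proves the bounds on the norms.

Finally, define maps into $\mathcal H$ by $\iota f=(f,Of)$ and $\iota'f'=(O^*f',f')$. Since $\iota=\iota'O$ on $V$, Lemma \ref{lem:orth} gives $\iota^{\otimes s}\Theta_s=\iota'^{\otimes s}\Theta'_s$. By \eqref{eq:root2}, the function $\iota\phi_\bx$ is the pointwise product $a(x_1)\cdots a(x_q)$. Hence, by Fubini's theorem, $\iota^{\otimes s}\Theta_s$ is the pointwise $q$-th power of $\int a(x)^{\otimes s}dx$. In the same way, \eqref{eq:root1} shows that $\iota'^{\otimes s}\Theta_s'$ is the pointwise $q$-th power of $\int b(y)^{\otimes s}dy$. Taking $q$-th roots completes the proof.
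\end{proof}

\section{Approximation}\label{sec:approx}

\subsection{Functions of one variable}\label{sec:one}

Blaschke products are the standard tool for M\"untz--Jackson problems \cite{New,BE}. We need a version in which the error is concentrated near a single scale.

Let $j\ge2$ be an integer and let $1\le K\le\sqrt j$. Let $\Lambda$ be a finite set of integers larger than $j$, and put
\[
T=2\sum_{s\in\Lambda}\frac1s,\qquad B(w)=\prod_{s\in\Lambda}\frac{s-w}{s+w},\qquad m(w)=e^{Tw}B(w).
\]
We use the two-sided Laplace transform $\widehat\kappa(w)=\int e^{-wt}\kappa(dt)$ in the strip $|\Re w|\le1$. By partial fractions, $B$ is the transform of a signed measure of the form
\begin{equation}\label{eq:beta}
\beta=\pm\delta_0+\sum_{s\in\Lambda}b_se^{-st}\mathbf 1_{t>0}\,dt .
\end{equation}
Its reflection $\check\beta$ has transform $B(-w)=1/B(w)$, so $\beta*\check\beta=\delta_0$. Let $\kappa_0$ be the gamma density with transform $(1+w/2K)^{-8}$. The functions
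\[
\kappa_+(t)=(\beta*\kappa_0)(t+T),\qquad\kappa_-(t)=(\check\beta*\kappa_0)(t-T)
\]
have transforms $m^{\pm1}\widehat\kappa_0$. The next lemma says that on smooth functions, convolution with $\beta$ behaves like a shift by $T$.

\begin{lemma}\label{lem:shift}
We have $\int e^{|t|}|\kappa_\pm(t)|\,dt\le C$. If $K=1$, then also
$\int e^{|t|}|\kappa_+(t)-\kappa_0(t)|\,dt\le Cj^{-2}$.
\end{lemma}

\begin{proof}
In the strip we have $|s^2-w^2|\ge\Re(s^2-w^2)\ge(s^2+|w|^2)/2$ for $s\ge3$. Therefore
\[
\Bigl|\frac{m'(w)}{m(w)}\Bigr|=\Bigl|\sum_{s\in\Lambda}\frac{2w^2}{s(s^2-w^2)}\Bigr|
\le\int_j^\infty\frac{4|w|^2\,ds}{s(s^2+|w|^2)}=2\log\Bigl(1+\frac{|w|^2}{j^2}\Bigr).
\]
Since $|m|=1$ on the imaginary axis, integration along a horizontal segment gives
\begin{equation}\label{eq:m}
|m^{\pm1}|\le\Bigl(1+\frac{|w|^2}{j^2}\Bigr)^2,\qquad
|(m^{\pm1})'|\le\frac{2|w|^2}{j^2}\Bigl(1+\frac{|w|^2}{j^2}\Bigr)^2 .
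\end{equation}
Put $R=1+|\Im w|/K$. Then $|w|/j\le R/K$ and $|1+w/2K|\ge R/4$. Hence $M=m^{\pm1}\widehat\kappa_0$ satisfies $|M|\le CR^{-4}$ and $|M'|\le CR^{-2}/K$. On each of the lines $\Re w=1$ and $\Re w=-1$, it follows that $\|M\|_2\le CK^{1/2}$ and $\|M'\|_2\le CK^{-1/2}$.

The Carlson--Beurling inequality states that a function with Fourier transform $M$ has $L^1$ norm at most $C\|M\|_2^{1/2}\|M'\|_2^{1/2}$. Applied to the products of $\kappa_\pm$ with $e^{-t}$ and with $e^t$, it proves the first claim.

If $K=1$, then \eqref{eq:m} and $m(0)=1$ give $|m'|\le Cj^{-2}R^6$ and $|m-1|\le Cj^{-2}R^7$. So $M=(m-1)\widehat\kappa_0$ satisfies $|M|+|M'|\le Cj^{-2}R^{-1}$, and the same inequality proves the second claim.
\end{proof}

\begin{lemma}\label{lem:radial}
There are linear functionals $\ell_s$ $(s\in\Lambda)$ with the following property. If $\psi:\R\to\R$ is smooth and $|\psi^{(i)}|\le K^i$ for $0\le i\le16$, then
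\[
\Bigl|r\psi(-\log r)-\sum_{s\in\Lambda}\ell_s(\psi)r^s\Bigr|\le C\min\Bigl(r,\frac{e^{-2T}}r\Bigr)\qquad(0<r\le1).
\]
\end{lemma}

\begin{proof}
Let $\mathcal D=(1+\frac1{2K}\frac d{dt})^8$. If $v$ and its first eight derivatives are $O(e^{|t|})$, then $v=\kappa_0*\mathcal Dv$, and so
\[
(\beta*v)(t)=(\kappa_+*\mathcal Dv)(t-T),\qquad(\check\beta*v)(t)=(\kappa_-*\mathcal Dv)(t+T).
\]
Put $h(t)=e^{-t}\psi(t)$ and $v=\check\beta*h$. Lemma \ref{lem:shift} gives $|v^{(i)}(t)|\le CK^ie^{-t-T}$ for $i\le8$.

Fix a smooth function $\chi$ that is $0$ on $(-\infty,-1]$ and $1$ on $[0,\infty)$. Then $|\mathcal D(\chi v)(t)|\le Ce^{-T}e^{-|t|}$, and Lemma \ref{lem:shift} gives
\[
|(\beta*(\chi v))(t)|\le Ce^{-T}e^{-|t-T|}.
\]
On the other hand, $h-\beta*(\chi v)=\beta*((1-\chi)v)$, and $(1-\chi)v$ vanishes on $[0,\infty)$. By \eqref{eq:beta}, for $t\ge0$ this convolution equals $\sum_s\ell_s(\psi)e^{-st}$, where
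\[
\ell_s(\psi)=b_s\int_{-\infty}^0e^{s\tau}(1-\chi(\tau))v(\tau)\,d\tau .
\]
It remains to substitute $r=e^{-t}$.
\end{proof}

The following dual statement will be used for the lower bound.

\begin{lemma}\label{lem:measures}
Let $j$ exceed a sufficiently large absolute constant. Let $\Lambda$ be a possibly infinite set of integers larger than $j$, with $T=2\sum_{s\in\Lambda}1/s<\infty$. Then there are probability measures $\alpha,\alpha'$ on $[0,1]$ that have the same moments of every order in $\Lambda$, and whose means satisfy $\mu\ge ce^{-T}$ and $\mu'\le Cj^{-2}\mu$.
\end{lemma}

\begin{proof}
Suppose first that $\Lambda$ is finite, and take $K=1$. The function $\beta*\kappa_0=\kappa_+(\cdot-T)$ is supported on $[0,\infty)$. Let $\nu$ be the image of the signed measure with this density under $t\mapsto e^{-t}$. For $s\in\Lambda$, the $s$-th moment of $\nu$ is $B(s)\widehat\kappa_0(s)=0$.

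Since $\kappa_0\ge0$ and $\widehat\kappa_0(1)=(2/3)^8$, Lemma \ref{lem:shift} shows that $\nu$ has total variation at most $C$, and that its positive and negative parts satisfy
\[
\int r\,d\nu^+\ge\bigl((2/3)^8-Cj^{-2}\bigr)e^{-T},\qquad\int r\,d\nu^-\le Cj^{-2}e^{-T}.
\]
Divide $\nu^+$ and $\nu^-$ by the same absolute constant, and complete them to probability measures by atoms at $0$. For infinite $\Lambda$, take a weak limit point along finite subsets increasing to $\Lambda$.
\end{proof}

\subsection{Homogeneous polynomials}

For a probability measure $\sigma$ on the Euclidean unit ball of $\R^N$, define the seminorm $\|z\|_\sigma=\int|\langle v,z\rangle|\,d\sigma(v)$. Density theorems of M\"untz type in several variables are known; see for instance \cite{Kro}. What matters here is an error bound that is independent of $N$.

\begin{lemma}\label{lem:poly}
Let $f:\R^N\to\R$ be $1$-Lipschitz for $\|\cdot\|_\sigma$, with $f(0)=0$, and let $\eps>\omega(S)$. Then there is a finite sum $P$ of homogeneous polynomials with degrees in $S$ such that $|f-P|\le C\eps$ on the Euclidean unit ball.
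\end{lemma}

\begin{proof}
Treating the even and the odd part separately, we may assume that $f(-z)=(-1)^pf(z)$, where $p\in\{0,1\}$. Put $G(t,z)=e^tf(e^{-t}z)$. This function is $1$-Lipschitz in $z$ for $\|\cdot\|_\sigma$, is bounded by $\|z\|_\sigma$, and is $2\|z\|_\sigma$-Lipschitz in $t$.

We first smooth $G$ by a construction of Bernstein type. For a unit vector $u$, the function $z\mapsto\frac12(1+\langle u,z\rangle)^2$ is a probability density with respect to the standard Gaussian measure. A random vector $Z$ with this law satisfies
\[
\E Z=u,\qquad\E\langle v,Z\rangle^2=|v|^2+\langle u,v\rangle^2,
\]
so its covariance matrix is the identity. Hence the average $Z_K$ of $K^2$ independent copies satisfies $\E\|Z_K-u\|_\sigma\le1/K$. Fix a smooth probability density $\theta$ supported in $[-1,1]$. For $K=1,2,4,\dots$ put
\[
G_K(t,u)=\int\theta(\tau)\,\E\,G(t-\tau/K,Z_K)\,d\tau .
\]
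Then $|G_K(t,u)-G(t,u)|\le3/K$. We smoothed a function that is $4$-Lipschitz in $t$, so $|\partial_t^iG_K|\le CK^{i-1}$ for $1\le i\le16$. Consequently $\psi_1=G_1$ and $\psi_K=G_K-G_{K/2}$ $(K\ge2)$ satisfy
\[
|\partial_t^i\psi_K|\le CK^{i-1}\qquad(0\le i\le16).
\]

Fix $K$ and put $j=2K^2$. The joint density of the $K^2$ copies of $Z$ is a polynomial of degree $j$ in $u$, and it is unchanged if $u$ and all the copies change sign. So $\psi_K(t,\cdot)$ belongs to the finite dimensional space $\mathcal P$ of restrictions to the sphere of polynomials that have degree at most $j$ and parity $p$.

Since $\eps>\omega(S)$, there is a finite set $\Lambda\subseteq S_p$ of numbers larger than $j$ with $e^{-T}\le\eps\sqrt j$. Apply Lemma \ref{lem:radial} to a suitable multiple of $\psi_K(\cdot,u)$. By linearity, the coefficients $\ell_s(\psi_K(\cdot,u))$, as functions of $u$, belong to $\mathcal P$. For $s\in\Lambda$ we have $s>j$ and $s\equiv p\pmod 2$, and so $r^s\ell_s(\psi_K(\cdot,u))$ is a homogeneous polynomial of degree $s$ in $z=ru$. The sum $P_K$ of these polynomials satisfies
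\[
|r\psi_K(-\log r,u)-P_K(ru)|\le\frac CK\min\Bigl(r,\frac{2\eps^2K^2}r\Bigr)\le C\eps\min\Bigl(\frac r{\eps K},\frac{\eps K}r\Bigr).
\]
For each $r$, the sum of the right hand side over all powers of two $K$ is at most $C\eps$. Since $f(ru)=rG(-\log r,u)$, we can take $P=P_1+P_2+P_4+\dots+P_K$ for any power of two $K\ge1/\eps$.
\end{proof}

\section{Coupling}\label{sec:coupling}

\begin{lemma}\label{lem:couple}
Let $a$ and $b$ be measurable maps from $\Omega$ and $\Omega'$ into the unit ball of a separable Hilbert space, with $\E a^{\otimes s}=\E b^{\otimes s}$ for all $s\in S$. For every $\eps>\omega(S)$ there is a coupling $\gamma$ of $\Omega$ and $\Omega'$ such that
\[
\int|\langle v,a(x)-b(y)\rangle|\,d\gamma(x,y)\le C\eps\qquad\text{whenever }|v|\le1 .
\]
\end{lemma}

\begin{proof}
Choose a finite dimensional orthogonal projection that moves each of $a$ and $b$ by at most $\eps$ in expectation. The projected vectors still have the same moments of orders in $S$. So we may assume that the space is $\R^N$. It is enough to couple the laws of $a$ and $b$, since such a coupling lifts to $\Omega\times\Omega'$ by disintegration.

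The couplings of these laws, and the probability measures $\sigma$ on the unit ball, form compact convex sets. By the minimax theorem,
\[
\min_\gamma\max_{|v|\le1}\E_\gamma|\langle v,a-b\rangle|=\max_\sigma\min_\gamma\E_\gamma\|a-b\|_\sigma .
\]
By Kantorovich--Rubinstein duality, the inner minimum on the right is the supremum of $\E f(a)-\E f(b)$ over the functions $f$ that are $1$-Lipschitz for $\|\cdot\|_\sigma$ and vanish at $0$. The polynomial of Lemma \ref{lem:poly} satisfies $\E P(a)=\E P(b)$, so this supremum is at most $C\eps$.
\end{proof}

\begin{lemma}\label{lem:upper}
If $S$ contains a number congruent to $2$ modulo $4$, then $\rho(S)\le C\omega(S)$.
\end{lemma}

\begin{proof}
Let $|U|,|W|\le1$ and $U\equiv_SW$, and let $\eps>\omega(S)$. Take $X,a,b$ from Theorem \ref{thm:link}, and apply Lemma \ref{lem:couple} to $a/\sqrt2$ and $b/\sqrt2$. Adding and subtracting $X(x',y)$, we get
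\[
U(x,x')-W(y,y')=\bigl(a(x)-b(y)\bigr)(x')+\bigl(a(x')-b(y')\bigr)(y).
\]
Let $|f|,|h|\le1$. The integral of the first term against $h(x',y')\,d\gamma(x',y')$ is $\langle v,a(x)-b(y)\rangle$, where $v=(\E_\gamma(h\mid x'),0)$ has norm at most $1$. So the first term contributes at most $C\eps$ to the integral defining $\delta_\square(U,W)$. The second term is treated in the same way, with the vector $(0,\E_\gamma(f\mid y))$.
\end{proof}

\section{Indistinguishable Graphons}\label{sec:lower}

\begin{lemma}\label{lem:lower}
For every $S$ we have $\rho(S)\ge c\,\omega(S)$.
\end{lemma}

Fix $p\in\{0,1\}$ and $j$. Put $\Lambda=\{s\in S_p:s>j\}$ and $T=2\sum_{s\in\Lambda}1/s$, and assume that $T<\infty$. We have to show that $\rho(S)\ge ce^{-T}/\sqrt j$. Since $e^{-T}$ is nondecreasing in $j$, we may assume that $j$ exceeds any given absolute constant.

We hide the moments of order at most $j$ by a code, and the remaining ones by Lemma \ref{lem:measures}. The first device is related to the parity construction used in \cite{Rob}.

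\subsection{The construction}

Let $d=160j$. We regard $\{-1,1\}^d$ as a group under coordinatewise multiplication, and call the number of entries $-1$ the \emph{weight} of a vector. We use the standard random linear code.

Choose $h_1,\dots,h_d\in\mathbb F_2^{10j}$ independently and uniformly, and let $\mathcal C$ be the subgroup of the vectors $((-1)^{\langle\xi,h_i\rangle})_{i\le d}$ with $\xi\in\mathbb F_2^{10j}$. The probability that some $j$ of the $h_i$ are linearly dependent is at most $(160e)^j2^{-10j}<1/2$. By Hoeffding's inequality, the probability that some $\xi\ne0$ gives a weight outside $[d/4,3d/4]$ is at most $2^{10j+1}e^{-20j}<1/2$. Fix a choice for which neither happens.

If $p=1$, let $\Gamma=\mathcal C$ and $z=(-1,\dots,-1)$. If $p=0$, let $\Gamma=\mathcal C\cup-\mathcal C$, and let $z$ have weight $d/8$. In both cases $\Gamma$ is a subgroup with the following properties.
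\begin{itemize}
\item[(a)] A uniform element of $\Gamma$, or of $z\Gamma$, has $j$-wise independent uniform coordinates. The two distributions have the same moment tensor of order $s$ if $s\le j$ or $s\not\equiv p\pmod2$.
\item[(b)] The weight of $z$ differs by at least $d/8$ from the weight of every element of $\Gamma$.
\end{itemize}

Take $\alpha,\alpha'$, with means $\mu,\mu'$, from Lemma \ref{lem:measures}. The underlying set of both graphons is the disjoint union of $[d]=\{1,\dots,d\}$ and $Y=[0,1]\times(\Gamma\cup z\Gamma)$. Both take the value $ru_i$ on the pair $\{(r,u),i\}$, and vanish on $Y\times Y$ and on $[d]\times[d]$. Each $i\in[d]$ has mass $1/(2d)$. The measure on $Y$ is
\[
\tfrac14\,\alpha\times\lambda_\Gamma+\tfrac14\,\alpha'\times\lambda_{z\Gamma}\quad\text{for }U,\qquad
\tfrac14\,\alpha'\times\lambda_\Gamma+\tfrac14\,\alpha\times\lambda_{z\Gamma}\quad\text{for }W,
\]
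where $\lambda_\Gamma$ and $\lambda_{z\Gamma}$ are the uniform distributions.

The difference of these two measures is $\frac14(\alpha-\alpha')\times(\lambda_\Gamma-\lambda_{z\Gamma})$. It annihilates $r^su^{\otimes s}$ for every $s\in S$: through the first factor if $s\in\Lambda$, and by (a) otherwise. To compute $t(F,\cdot)$, first fix the nodes that are mapped to $[d]$, together with their images. The remaining nodes contribute only if they form an independent set. Then each of them, if its degree is $s$, contributes an entry of the integral of $r^su^{\otimes s}$. Hence $U\equiv_SW$.

\subsection{Estimating the distance}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Let $\gamma$ be any coupling, and write $\zeta=(x,y)$ and $\zeta'=(x',y')$ for its points. Put $\eta(\zeta)=u$ if $x=(r,u)$ with $u\in\Gamma$, and $\eta(\zeta)=0\in\R^d$ otherwise. For a kernel $D$ on the coupling, let
\[
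D_i(\zeta)=\int_{x'=i}D(\zeta,\zeta')\,d\gamma(\zeta'),\qquad
J(D)=\sum_{i=1}^d\int\eta(\zeta)_iD_i(\zeta)\,d\gamma(\zeta).
\]
By the Cauchy--Schwarz and Khintchine inequalities, with independent random signs $\epsilon_i$,
\begin{equation}\label{eq:khin}
|J(D)|\le\sqrt{2d}\;\E\int\Bigl|\sum_i\epsilon_iD_i\Bigr|\,d\gamma\le\sqrt{2d}\sup_{|f|,|h|\le1}\iint D(\zeta,\zeta')f(\zeta)h(\zeta')\,d\gamma\,d\gamma.
\end{equation}
Directly from the definition, $J(U)=\mu/8$. We write $J(W)=J_1+J_2$, where $J_1$ comes from $y\in Y$, $y'\in[d]$, and $J_2$ from $y\in[d]$, $y'\in Y$.

To estimate $J_1$, put $Q_{li}=2d\,\gamma(\{(i,l)\})$ for $i,l\in[d]$. Then
\[
J_1=\frac1{2d}\int_{y=(r,u)\in Y}r\,\langle u,Q\eta(\zeta)\rangle\,d\gamma(\zeta).
\]
The matrix $Q$ is doubly substochastic, so it is entrywise at most a doubly stochastic matrix $Q'$. Hence $\langle u,Q\eta(\zeta)\rangle\le d\,\Phi(u)$, where
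\[
\Phi(u)=\frac1d\max_{v\in\Gamma}\sum_{l,i}Q'_{li}\mathbf 1[u_l=v_i]\in[0,1].
\]

We claim that the mean of $\Phi$ on $z\Gamma$ is at most $23/24$. This mean is convex in $Q'$, so by Birkhoff's theorem we may assume that $Q'$ is a permutation matrix. Then $d(1-\Phi(u))$ is the Hamming distance from $u$ to a subgroup $\Gamma'$ obtained from $\Gamma$ by permuting coordinates. We argue as in the linearity test \cite{BLR}. If $u_1,u_2$ are independent and uniform in $\Gamma$, then each of $zu_1$, $zu_2$ and $zu_1u_2$ is uniform in $z\Gamma$, and their product is $z$. By (b), the distance from $z$ to $\Gamma'$ is at least $d/8$. So the three distances to $\Gamma'$ add up to at least $d/8$, and the claim follows. Therefore
\[
J_1\le\frac18\Bigl(\mu'+\frac{23}{24}\mu\Bigr).
\]

To estimate $J_2$, define $v^i\in[-1,1]^d$ by $v^i_l=2d\int_{y=l}\eta(\zeta)_i\,d\gamma(\zeta)$. Then
\[
|J_2|\le\frac1{2d}\int_{y'=(r,u)\in Y}r\max_i|\langle u,v^i\rangle|\,d\gamma(\zeta').
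\]
By $4$-wise independence, $\E\langle u,v^i\rangle^4\le3d^2$ for $u$ uniform in $\Gamma$ or in $z\Gamma$. So the maximum has mean at most $(3d^3)^{1/4}$, and $|J_2|\le\frac18(\mu+\mu')(3/d)^{1/4}$.

Since $\mu'\le Cj^{-2}\mu$, for large $j$ these estimates give $J(U-W)\ge\mu/400$. By \eqref{eq:khin},
\[
\delta_\square(U,W)\ge\frac{\mu}{400\sqrt{2d}}\ge\frac{ce^{-T}}{\sqrt j}.\qedhere
\]
\end{proof}

\section{Nonnegative Graphons}\label{sec:nonneg}

Here $S$ may consist of odd numbers only, so Section \ref{sec:link} does not apply. Instead we change the degrees by attaching graphs to the nodes. We use M\"untz's theorem in the following form \cite{BE}: for $I\subseteq\N$, the constant $1$ and the powers $x^i$ $(i\in I)$ span a dense subspace of $C[0,1]$ if and only if $\sum_{i\in I}1/i=\infty$. Let $U$ and $W$ take values in $[0,1]$.

\subsection{Raising the degrees}

\begin{lemma}\label{lem:pad}
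Let $R$ be a complete bipartite graph with at least one edge and with a root. Let $F$ be a simple graph, and let $N$ be a set of non-isolated nodes of $F$. For $v\in N$, let $I_v\subseteq\N$ have a divergent reciprocal sum. Suppose that $U$ and $W$ give the same density to every graph obtained from $F$ by attaching, at each $v\in N$, some number $i_v\in I_v$ of copies of $R$ by their roots. Then $t(F,U)=t(F,W)$.
\end{lemma}

\begin{proof}
Suppose that the root has degree $m$ and that its class has $n$ nodes. The density of $R$ in $U$ with the root fixed at $x$ is
\[
h(x)=\int\Bigl(\int U(x,y)\prod_{i=2}^nU(x_i,y)\,dy\Bigr)^mdx_2\cdots dx_n .
\]
For almost all $x$, every $L^2$-neighborhood of the row $U(x,\cdot)$ contains the rows of a set of points of positive measure. When all the rows $U(x_i,\cdot)$ are close to $U(x,\cdot)$, the inner integral is close to $\int U(x,y)^ndy$. Hence $h(x)>0$ for almost all $x$ whose row is not zero.

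Let $\nu_U$ be the image of the measure $\prod_{uv\in E(F)}U(x_u,x_v)\prod_v dx_v$ under the map $(x_v)\mapsto(h(x_v))_{v\in N}$, and define $\nu_W$ similarly. The nodes of $N$ are not isolated, so both measures are concentrated on $(0,1]^N$. By hypothesis, they give the same integral to $\prod_{v\in N}y_v^{i_v}$ whenever $i_v\in I_v$ for all $v$. By M\"untz's theorem, they give the same integral to every product $\prod_vf_v(y_v)$ of continuous functions with $f_v(0)=0$. Letting each $f_v$ increase to the indicator of $(0,1]$, we see that their total masses $t(F,U)$ and $t(F,W)$ agree.
\end{proof}

\begin{lemma}\label{lem:nonneg}
If $\sum_{s\in S}1/s=\infty$ and $U\equiv_SW$, then $t(F,U)=t(F,W)$ for every simple graph $F$.
\end{lemma}

\begin{proof}
Fix $g\in S$. Choose $s\in S$ such that the elements of $S$ congruent to $s$ modulo $g$ have a divergent reciprocal sum. We enlarge the class of graphs with equal densities in four steps.

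First let $S'$ be the union of $S$ and all positive integers congruent to $s$ modulo $g$. Apply Lemma \ref{lem:pad} to the nodes whose degrees lie in $S'\setminus S$, with $R=K_{g,g}$ and $I_v=\{i:\deg v+ig\in S\}$. This gives $U\equiv_{S'}W$.

Next let $S''=S\cup g\N$. Apply the lemma to the nodes whose degrees lie in $S''\setminus S$, with $R=K_{s,s}$ and $I_v=\{i:i\equiv1\pmod g\}$. The enlarged graphs have all their degrees in $S'$, so $U\equiv_{S''}W$.

Third, suppose that all degrees of $F$ lie in $S$, except at an independent set of nodes of degree $1$. Label these nodes, and let $M_U,M_W\in[0,1]$ be the densities of $F$ with the labeled nodes fixed at independent random points. For $l\in\N$, gluing $gl$ copies of $F$ along the labeled nodes gives a simple graph with degrees in $S''$. Hence $\E M_U^{gl}=\E M_W^{gl}$ for all $l$, and so $M_U^g$ and $M_W^g$ have the same distribution. By nonnegativity, so do $M_U$ and $M_W$. Taking expectations gives $t(F,U)=t(F,W)$.

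Finally, let $F$ be arbitrary; we may delete its isolated nodes. Apply Lemma \ref{lem:pad} to all nodes, with $R$ the star $K_{1,g}$ rooted at a leaf and $I_v=\{i:\deg v+i\in S\}$. The enlarged graphs are covered by the third step.
\end{proof}

\subsection{Conclusion of proofs}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The first statement consists of Lemmas \ref{lem:upper} and \ref{lem:lower}. The second follows from Example \ref{ex:four} and the trivial bound $\rho(S)\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Multiplying two graphons by the same positive constant preserves both $\equiv_S$ and weak isomorphism. So $S$ determines all graphons if and only if $\rho(S)=0$. Moreover, $\omega(S)=0$ if and only if both sums in (i) diverge. Thus (i) follows from Theorem \ref{thm:rate}.

Sufficiency in (ii) follows, after scaling, from Lemma \ref{lem:nonneg} and \cite[Theorem 2.1(ii)]{BCL}. Conversely, let $\sum_{s\in S}1/s<\infty$. By M\"untz's theorem and the Hahn--Banach theorem, there are two distinct probability measures on $[0,1]$ with the same moments of all orders in $S$. Consider the graphon $xy$ on each of them. The density of $F$ is the product, over its nodes $v$, of the moments of order $\deg v$. So the two graphons satisfy $U\equiv_SW$. The moments of some order $m$ differ, and then the densities of $K_{m,m}$ differ.
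\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
Let $S=\{1,\dots,k\}$. For $j\le k$ and either parity, $2\sum_{s\in S_p,\,s>j}1/s=\log(k/j)+O(1)$, and for $j>k$ the sum is empty. Hence $\omega(S)\asymp1/\sqrt k$, and Theorem \ref{thm:rate} gives the upper bound.

It also gives $U\equiv_SW$ with $|U|,|W|\le1$ and $\delta_\square(U,W)\ge c/\sqrt k$. The graphons $(1+U)/2$ and $(1+W)/2$ take values in $[0,1]$ and are at half this distance. The density of $F$ in $(1+U)/2$ is the average of $t(F',U)$ over the spanning subgraphs $F'$ of $F$, and isolated nodes do not affect densities. So the new graphons also have the same densities of all simple graphs of maximum degree at most $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLR} M.~Blum, M.~Luby, R.~Rubinfeld: Self-testing/correcting with applications to numerical problems, {\it J. Comput. System Sci.} {\bf 47} (1993), 549--595.

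\bibitem{BCL} C.~Borgs, J.~Chayes, L.~Lov\'asz: Moments of two-variable functions and the uniqueness of graph limits, {\it Geom. Funct. Anal.} {\bf 19} (2010), 1597--1619; arXiv:0803.1244.

\bibitem{BCLSV} C.~Borgs, J.~Chayes, L.~Lov\'asz, V.T.~S\'os, K.~Vesztergombi: Convergent sequences of dense graphs I: Subgraph frequencies, metric properties and testing, {\it Adv. Math.} {\bf 219} (2008), 1801--1851.

\bibitem{BE} P.~Borwein, T.~Erd\'elyi: {\it Polynomials and Polynomial Inequalities}, Springer (1995).

\bibitem{CY} J.-Y.~Cai, B.~Young: Vanishing signatures, orbit closure, and the converse of the Holant theorem, arXiv:2509.10991.

\bibitem{Dvo} Z.~Dvo\v r\'ak: On recognizing graphs by numbers of homomorphisms, {\it J. Graph Theory} {\bf 64} (2010), 330--342.

\bibitem{Jan} S.~Janson: {\it Graphons, Cut Norm and Distance, Couplings and Rearrangements}, NYJM Monographs {\bf 4} (2013); arXiv:1009.2376.

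\bibitem{KV} W.~Kong, G.~Valiant: Spectrum estimation from samples, {\it Ann. Statist.} {\bf 45} (2017), 2218--2247.

\bibitem{Kro} A.~Kro\'o: A geometric approach to the multivariate M\"untz problem, {\it Proc. Amer. Math. Soc.} {\bf 121} (1994), 199--208.

\bibitem{KK} D.~Kunszenti-Kov\'acs: Uniqueness of Banach space valued graphons, {\it J. Math. Anal. Appl.} {\bf 474} (2019), 413--440.

\bibitem{LSz} L.~Lov\'asz, B.~Szegedy: Limits of dense graph sequences, {\it J. Combin. Theory Ser. B} {\bf 96} (2006), 933--957.

\bibitem{NS} D.~Neuen, T.~Seppelt: Distinguishing graphs by counting homomorphisms from sparse graphs, arXiv:2601.18602.

\bibitem{New} D.J.~Newman: A general M\"untz--Jackson theorem, {\it Amer. J. Math.} {\bf 96} (1974), 340--345.

\bibitem{Rob} D.E.~Roberson: Oddomorphisms and homomorphism indistinguishability over graphs of bounded degree, arXiv:2206.10321.

\bibitem{Sch} A.~Schrijver: Graph invariants in the edge model, in: {\it Building Bridges}, Springer (2008), 487--498.

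\bibitem{Weyl} H.~Weyl: {\it The Classical Groups}, Princeton University Press (1939).

\bibitem{You} B.~Young: The converse of the real orthogonal Holant theorem, {\it TheoretiCS} (2026), Article 15; arXiv:2409.06911.

\end{thebibliography}
\end{document}
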